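# Moment problems for row contractions: tree monoids, relations, and the limits of finite criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu characterized the partial orbits of row contractions by a kernel inequality on the free monoid. We prove that a small part of this inequality suffices, and that it suffices on every tree monoid with an amenable grading. We then determine exactly which homogeneous relations can be imposed without invalidating the criterion, and give a criterion valid for all homogeneous relations, with a sharp convergence rate. Finally, we classify the finite truncations for which the commutative problem has any semialgebraic criterion. There is none even for the four vectors $x,T_1x,T_2x,T_1T_2x$.

## 1. Introduction

### Known results

Let $\mathbb F_n^+$ be the free monoid on $g_1,\dots,g_n$, with unit $e$. A nonempty subset $\Sigma$ of a monoid is *admissible* if $\alpha\beta\in\Sigma$ implies $\beta\in\Sigma$. Given Hilbert spaces $E,H$ and data $L:\Sigma\to B(E,H)$, the moment problem asks for a row contraction $T$, meaning $\sum_iT_iT_i^*\le I$, such that
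$$T_\sigma L(e)=L(\sigma)\qquad(\sigma\in\Sigma).\tag{1}$$
Equivalently, it asks for a representing Poisson transform on the Cuntz–Toeplitz algebra.

Write $\alpha\le\sigma$ if $\sigma=\alpha\tau$ for some $\tau$, and then put $\alpha^{-1}\sigma=\tau$. On the pairs $(\alpha,\beta)$ with $\alpha\beta\in\Sigma$, define $K_1((\alpha,\beta),(\sigma,\gamma))=L(\alpha\beta)^*L(\sigma\gamma)$ and
$$K_2((\alpha,\beta),(\sigma,\gamma))=\begin{cases}L(\beta)^*L((\alpha^{-1}\sigma)\gamma),&\alpha\le\sigma,\\ L((\sigma^{-1}\alpha)\beta)^*L(\gamma),&\sigma\le\alpha,\\0,&\text{otherwise.}\end{cases}$$

Popescu's main theorem [P, Theorem 2.1], stated for $E=H$, says that (1) is solvable if and only if $K_1\le K_2$. It extends Sebestyén's theorem for one contraction [S]. The same criterion is asserted in [P] for commuting tuples (Theorems 3.1 and 3.2), for homogeneous relations (Theorem 4.3), and for free products of positive cones of subgroups of $\mathbb R$ (Theorem 5.1). I know of no later improvement of these statements.

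Related extension theorems are known for local contraction semigroups with a real or dyadic parameter [Br, BDP], and for positive definite functions on ordered abelian groups and on amenable groups [Ba, BT].

The proofs in [P] have a gap for truncated data. They produce operators with $T_iL(\sigma)=0$ whenever $g_i\sigma\notin\Sigma$. This contradicts (1) for $n=1$, $\Sigma=\{e,g_1\}$ and $L\equiv1$. We shall see that Theorem 2.1 of [P] is nevertheless true, whereas its Theorems 3.1, 3.2 and 4.3 are false as stated.

### The main theorem

A *tree monoid* is a left cancellative monoid $P$ in which $pq=e$ implies $p=q=e$, and in which the prefixes of each element are totally ordered by $\le$. An *amenable grading* is a homomorphism $\delta$ from $P$ to a discrete amenable group $\Gamma$ such that $\delta(p)\ne1$ for $p\ne e$. Examples include:

* free monoids on any alphabet, graded by length;
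* free products of positive cones of left-ordered amenable groups $G_i$, graded by $\bigoplus G_i$ (the $G_i$ need not be abelian or Archimedean);
* continuous paths $[0,t]\to\mathbb R^d$ starting at $0$, under concatenation, graded by $t$.

An *antichain* is a set of pairwise incomparable elements. A unital representation $T$ of $P$ is *row contractive* if $\sum_{p\in F}T_pT_p^*\le I$ for every finite antichain $F$. A *solution* is such a representation, on a Hilbert space $K\supseteq H$, that satisfies (1).

**Theorem A.** *Let $P$ be a tree monoid with an amenable grading, let $\Sigma\subseteq P$ be admissible, and let $L:\Sigma\to B(E,H)$. The following are equivalent.*

(a) *$L$ has a solution.*

(b) *$K_1\le K_2$.*

(c) *For every finite antichain $F$ and every finitely supported family $h_{p,\tau}\in E$,*
$$\Big\|\sum_{p\in F}\sum_{\tau:\,p\tau\in\Sigma}L(p\tau)h_{p,\tau}\Big\|^2\le\sum_{p\in F}\Big\|\sum_{\tau:\,p\tau\in\Sigma}L(\tau)h_{p,\tau}\Big\|^2.\tag{R}$$

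*If $P$ is free, it suffices to test (R) on sets of generators. A solution then exists on $H$ itself, and formula (3) below gives all solutions on $H$.*

This contains Popescu's main theorem. The main point is that $P$ may have no indecomposable elements, and no continuity is assumed. For non-free $P$, I do not know whether one can always take $K=H$, as asserted in [P, Theorem 5.1], or whether the grading can be dropped.

### Relations

In Theorems B–D, $n$ is finite. Let $J$ be a proper homogeneous ideal of $\mathbb C\mathbb F_n^+$, and let $\Sigma_m$ be the set of words of length at most $m$, where $m\ge1$. A *$J$-solution* is a solution with $r(T)=0$ for all $r\in J$.

Call data $L$ on $\Sigma_m$ *consistent* if $K_1\le K_2$ and the linear extension of $L$ vanishes on $J\cap\mathbb C\Sigma_m$. Theorem 4.3 of [P] asserts that consistent data always have a $J$-solution.

**Theorem B.** *All consistent data on $\Sigma_m$ have a $J$-solution if and only if either $J$ is generated by linear forms (including $J=0$), or $J$ contains every word of length $m$.*

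The following replacement holds for every $J$. Let $S_N$ be the nilpotent shift on $\mathbb C^{N+1}$.

**Theorem C.**

1. *Data $L$ on $\Sigma_N$ are consistent if and only if $\sigma\mapsto L(\sigma)\otimes S_N^{|\sigma|}$ has a $J$-solution.*
2. *If $L$ is consistent on $\Sigma_N$ and $m\le N$, there are data $L'$ on $\Sigma_m$ that have a $J$-solution and satisfy*
$$L'(\sigma)^*L'(\tau)=c_{|\sigma|-|\tau|}\,L(\sigma)^*L(\tau),\qquad 0\le1-c_k\le\frac{\pi^2k^2}{2(N-m+2)^2}.$$
*The constant $\pi^2/2$ is the best one valid for all $J$.*
3. *Data on an arbitrary set $\Sigma\ni e$, admissible or not, have a $J$-solution if and only if, for every $N$, their restriction to $\Sigma\cap\Sigma_N$ extends to consistent data on $\Sigma_N$, after enlarging $H$ if necessary.*

When $\dim E<\infty$, each test in part 3 is a semidefinite program in the Gram matrix. The last theorem shows that in general no finite test can replace this sequence.

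Let $\Pi\subset\mathbb N^n$ be finite and admissible, and let $\varepsilon_1,\dots,\varepsilon_n$ be the unit vectors. Call vectors $(x_k)_{k\in\Pi}$ in $H\neq0$ *solvable* if $x_k=T^kx_0$ for some commuting row contraction $T$ on some $K\supseteq H$. Let $\mathcal C_\Pi$ be the set of Gram matrices of solvable families.

**Theorem D.**

1. *If $\Pi$ lies in a coordinate axis, Popescu's criterion characterizes solvability.*
2. *If $\Pi=\{0,\varepsilon_1,\dots,\varepsilon_d\}$, then $x_0,x_1,\dots,x_d$ are solvable if and only if $\|R\|$ is an eigenvalue of the operator*
$$R=x_0x_0^*-\sum_{i=1}^dx_ix_i^*.$$
3. *If $\Pi$ lies in no axis and contains an element of degree at least two, then $\mathcal C_\Pi$ is not semialgebraic.*

Up to relabelling, these cases are exhaustive. In case 3, no finite system of polynomial equations and inequalities in the inner products characterizes solvability, even with auxiliary variables.

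**Sources of ideas.** Removing the dependence on a base point by amenability follows Bakonyi and Timotin [Ba, BT]. Homomorphisms into amenable groups are used in a similar way by Laca and Raeburn [LR]. Passing to Gram kernels and nilpotent tuples is standard; see Hartz and Wang [HW] for the polydisc.

## 2. Proof of Theorem A

First we check that our definitions agree with those of [P]. In a free monoid, an antichain $F\ne\{e\}$ splits as $\bigsqcup g_iF_i$, where the $F_i$ are antichains of smaller total length. By induction, both row contractivity and (R) need only be tested on sets of generators.

In a free product of cones, replace $g_i$ by the least first syllable from the $i$th factor that occurs in $F$, and induct on the total number of syllables. Thus it suffices to test sets with at most one nontrivial element from each factor, as in [P, Section 5].

### Necessity

For an operator function $\varphi$ on an admissible set, with $\varphi(e)=I$, define $K_\varphi(\alpha,\sigma)$ to be $\varphi(\alpha^{-1}\sigma)$ if $\alpha\le\sigma$, to be $\varphi(\sigma^{-1}\alpha)^*$ if $\sigma\le\alpha$, and to be $0$ otherwise.

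**Lemma 1.** *If $T$ is row contractive and $Y\subset P$ is finite, then for all vectors $y_\alpha$,*
$$\Big\|\sum_{\alpha\in Y}T_\alpha y_\alpha\Big\|^2\le\sum_{\alpha,\sigma\in Y}\langle K_T(\alpha,\sigma)y_\sigma,y_\alpha\rangle.\tag{2}$$

*Proof.* Induct on $|Y|$. If $e\in Y$, the terms involving $y_e$ are the same on both sides, and we may remove $e$.

Otherwise let $F$ be the set of minimal elements of $Y$. By the tree property, $Y=\bigsqcup_{p\in F}pY_p$, and elements of different pieces are incomparable. Row contractivity bounds the left side by $\sum_{p\in F}\|\sum_{\alpha\in Y_p}T_\alpha y_{p\alpha}\|^2$. Since $e\in Y_p$ and $|Y_p|\le|Y|$, the first case applies to each term. ∎

If $T$ is a solution, then $T_\alpha L(\beta)=L(\alpha\beta)$ whenever $\alpha\beta\in\Sigma$. For finitely supported $f$, put $y_\alpha=\sum_\beta L(\beta)f(\alpha,\beta)$. The two sides of (2) become the quadratic forms of $K_1$ and $K_2$ at $f$. So (a) implies (b).

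Restricting (b) to the pairs $(p,\tau)$ with $p\in F$ gives (c).

### Sufficiency

Assume (c). For $r\in P$, let $D_r$ be the closed span of the spaces $L(\tau)E$ with $r\tau\in\Sigma$. By (R) for $F=\{r\}$, there is a contraction $C_r$ on $H$ with
$$C_rL(\tau)=L(r\tau)\quad(r\tau\in\Sigma),\qquad C_r|_{D_r^\perp}=0.$$
By (R) again, $\sum_{r\in F}C_rC_r^*\le I$ for every finite antichain $F$.

If $P$ is free, the row $C=[C_{g_i}]_i$ is already a solution. The solutions on $H$ are exactly the contractive rows $C+B$ with $B=0$ on $D=\bigoplus_iD_{g_i}$. Since $CB^*=0$, contractivity means $BB^*\le I-CC^*$. By Douglas's factorization lemma, the solutions are
$$T=C+(I-CC^*)^{1/2}Z,\qquad\|Z\|\le1,\quad Z|_D=0.\tag{3}$$

For general $P$ the map $r\mapsto C_r$ need not be multiplicative. We use the grading to cut each element into finitely many pieces.

**Step 1: cutting.** Fix a finite nonempty $X\subset\Gamma$, and suppose $x,\,x\delta(p)\in X$. The map $\delta$ is injective on the prefixes of $p$, because they are comparable and $\delta(r)\neq1$ for $r\neq e$. Hence the prefixes $q$ of $p$ with $x\delta(q)\in X$ form a finite chain $e=q_0<\dots<q_k=p$. Write $q_j=q_{j-1}r_j$, call the $r_j$ the *steps* of $p$ from $x$, and put
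$$U(x,p)=C_{r_1}\cdots C_{r_k},\qquad U(x,e)=I.$$
These operators have three properties.

(i) *If $x,\,x\delta(p),\,x\delta(pq)\in X$, then $U(x,pq)=U(x,p)U(x\delta(p),q)$.* Indeed, each prefix of $pq$ is either a prefix of $p$ or has the form $ps$ with $s\le q$.

(ii) *If $p\in\Sigma$, then $U(x,p)L(e)=L(p)$.* Indeed, every $r_j\cdots r_k$ lies in $\Sigma$.

(iii) *If $F$ is a finite antichain, $x\in X$ and $x\delta(F)\subset X$, then $\sum_{p\in F}U(x,p)U(x,p)^*\le I$.*

To prove (iii), induct on the largest number of steps of an element of $F$. The case $F=\{e\}$ is clear. Otherwise let $F'$ be the set of first steps. Its elements are minimal in $\{q\ne e:x\delta(q)\in X\}$, so $F'$ is an antichain. Write $F=\bigsqcup_{r\in F'}rF_r$. Each $F_r$ is an antichain whose elements have fewer steps from $x\delta(r)$. By (i) and induction, the sum is at most $\sum_{r\in F'}C_rC_r^*\le I$.

**Step 2: averaging.** For every $s\in P$, define $L_X(s):E\to\ell^2(X,H)$ by
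$$(L_X(s)h)(x)=\begin{cases}|X|^{-1/2}\,U(x,s)L(e)h,&x\delta(s)\in X,\\0,&\text{otherwise.}\end{cases}$$
Then $\|L_X(s)\|\le\|L(e)\|$. Let $X$ run through a Følner net, so that $|Xu\setminus X|/|X|\to0$ for every $u\in\Gamma$. After passing to a subnet, the weak operator limits
$$G(s,t)=\lim_X L_X(s)^*L_X(t)$$
exist for all $s,t\in P$. The kernel $G$ is positive semidefinite. By (ii), $G(s,t)=L(s)^*L(t)$ for $s,t\in\Sigma$.

Fix a finite antichain $F$ and a finitely supported family $(h_{p,\tau})$ on $F\times P$. Put $w_p=\sum_\tau L_X(\tau)h_{p,\tau}$. Call $x\in X$ *good* if $x\delta(F)\subset X$ and $x\delta(p\tau)\in X$ whenever $h_{p,\tau}\ne0$. For good $x$, properties (i) and (iii) give
$$\Big\|\sum_{p,\tau}(L_X(p\tau)h_{p,\tau})(x)\Big\|^2=\Big\|\sum_pU(x,p)\,w_p(x\delta(p))\Big\|^2\le\sum_p\|w_p(x\delta(p))\|^2.$$
There are $o(|X|)$ other points, and at each of them the leftmost expression is $O(1/|X|)$. Summing over $x$ gives
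$$\Big\|\sum_{p,\tau}L_X(p\tau)h_{p,\tau}\Big\|^2\le\sum_p\|w_p\|^2+o(1).\tag{4}$$

**Step 3: the representation.** Take a Kolmogorov factorization $G(s,t)=\tilde L(s)^*\tilde L(t)$, where the ranges of the $\tilde L(s)$ densely span a Hilbert space $K_0$. By (4), $\tilde L$ satisfies (R) on all of $P$. Therefore $T_p\tilde L(s)=\tilde L(ps)$ defines a row contractive representation on $K_0$.

Let $H'$ be the closed span of the ranges of the $L(\sigma)$. The map $L(\sigma)h\mapsto\tilde L(\sigma)h$ identifies $H'$ with a subspace of $K_0$. Put $K=K_0\oplus(H\ominus H')$, and set $T_p=0$ on the second summand for $p\ne e$. This is a solution. ∎

**Corollary.** *Let $P$ and $\Sigma$ be as in Theorem A. Every $\varphi:\Sigma\to B(E)$ with $\varphi(e)=I$ and $K_\varphi\ge0$ extends to a function on $P$ with the same properties.*

*Proof.* Factor $K_\varphi(\alpha,\sigma)=L(\alpha)^*L(\sigma)$. Then (R) holds with equality. If $T$ is a solution, $p\mapsto L(e)^*T_pL(e)$ is the required extension, by Lemma 1. ∎

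## 3. Proof of Theorem B

Write $A=\mathbb C\mathbb F_n^+/J=\bigoplus_kA_k$. For given data, let $H_j$ be the closed span of the spaces $L(\tau)E$ with $|\tau|\le j$.

**Sufficiency.** Take the solution $C$ of Section 2. Each $C_{g_i}$ vanishes on $H_{m-1}^\perp$. If $r\in J$ is homogeneous and $\deg r+|\tau|\le m$, then
$$r(C)L(\tau)=L(r\tau)=0.\tag{5}$$
In particular $r(C)=0$ for every linear $r\in J$, which settles the first case.

If $A_m=0$, then $C_\sigma L(e)=0$ for $|\sigma|\ge m$. So $r(C)L(\tau)=0$ also when $\deg r+|\tau|>m$, and again $r(C)=0$.

**Necessity.** Suppose that $A_m\ne0$ and that all consistent data have $J$-solutions. Then the following holds.

> $(*)$ Let $X$ be an $n$-tuple on a finite-dimensional space $H$. Let $E\subseteq H$ be a subspace with $r(X)E=0$ for all $r\in J$ of degree at most $m$. Then some tuple $T$ on a space $K\supseteq H$ is annihilated by $J$ and satisfies $T_\sigma|_E=X_\sigma|_E$ for $|\sigma|\le m$.

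To see this, choose $\epsilon>0$ so that $\epsilon X$ is a row contraction. The data $\epsilon^{|\sigma|}X_\sigma|_E$ are consistent. Divide a $J$-solution by $\epsilon$, using the homogeneity of $J$.

Apply $(*)$ to
$$H=\bigoplus_{k<m}A_k\ \oplus\ \bigoplus_{k\le m}(A_k\otimes A_m),\qquad E=A_0\oplus(A_0\otimes A_m).$$
Here $X_i$ is left multiplication by $g_i$, except that it sends $b\in A_{m-1}$ to $1\otimes g_ib$ and annihilates $A_m\otimes A_m$. We obtain a representation $\rho$ of $A$ with
$$\rho(bc)1=\rho(b)(1\otimes c)=b\otimes c\qquad(b\in A_k,\ k\le m,\ c\in A_m).$$
So multiplication $A_k\otimes A_m\to A_{k+m}$ is injective, hence bijective, for $k\le m$. By counting dimensions, the surjection $A_m\otimes A_1\to A_{m+1}$ is bijective too.

Fix $1\le j\le m$. Since $A_m\ne0$, these bijections show that $A_{m-1}a\ne0$ for nonzero $a\in A_1$, and that $bA_{m-j}\ne0$ for nonzero $b\in A_j$. Let $u$ range over $A_{m-1}$, $v$ over $A_{m-j}$, and $\psi$ over the dual of $A_m$. Then the functionals $a\mapsto\psi(ua)$ span the dual of $A_1$, and the functionals $b\mapsto\psi(bv)$ span the dual of $A_j$.

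Suppose $\sum_\ell a_\ell b_\ell=0$, with $a_\ell\in A_1$ and $b_\ell\in A_j$. Injectivity on $A_m\otimes A_m$ gives $\sum_\ell ua_\ell\otimes b_\ell v=0$ for all $u,v$. Hence $\sum_\ell a_\ell\otimes b_\ell=0$. It follows that $A_1^{\otimes k}\to A_k$ is bijective for $k\le m$.

Thus $J$ agrees in degrees at most $m$ with the ideal $J'$ generated by its linear elements. Let $A'=\mathbb C\mathbb F_n^+/J'$, and apply $(*)$ to left multiplication on $E=H=A'/A'_{>N}$. Now $T_i|_H=X_i$, so $r(X)=0$ for every $r\in J$. Evaluating at $1$ with $N\ge\deg r$ gives $r\in J'$. Hence $J=J'$. ∎

## 4. Proof of Theorem C

**Part 1.** Let $v_0,\dots,v_N$ be the standard basis, so that $S_Nv_j=v_{j+1}$ for $j<N$ and $S_Nv_N=0$. Suppose $L$ is consistent. The space $M=\bigoplus_{j=0}^NH_j\otimes v_j$ is invariant under each $C_{g_i}\otimes S_N$ and contains the range of $L(e)\otimes I$. So $T_i=(C_{g_i}\otimes S_N)P_M$ is a solution for the tensored data.

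If $r\in J$ is homogeneous of degree $d$, then $r(T)=(r(C)\otimes S_N^d)P_M$. This vanishes on $H_j\otimes v_j$: by (5) if $j+d\le N$, and because $S_N^dv_j=0$ otherwise. So $T$ is a $J$-solution.

Conversely, a $J$-solution for the tensored data gives $L(r)\otimes S_N^d=0$, hence $L(r)=0$, for homogeneous $r\in J$ of degree $d\le N$. Inequality (R) for the tensored data, applied to the vectors $h_{g_i,\tau}\otimes v_{N-1-|\tau|}$, is (R) for $L$.

**Part 2.** Put $\theta=\pi/(N-m+2)$. Let $\xi$ be the unit vector proportional to $\sum_{j=0}^{N-m}\sin((j+1)\theta)\,v_j$, which is Fejér's classical choice. By part 1, the data
$$L'(\sigma)h=L(\sigma)h\otimes S_N^{|\sigma|}\xi$$
have a $J$-solution.

For $0\le k\le m$ we have $S_N^k\xi=W^k\xi$, where $W$ is the bilateral shift. So the stated identity holds with $c_k=\langle W^k\xi,\xi\rangle$. The addition formula for sines gives $c_1=\cos\theta$. Hence
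$$0\le 1-c_k=\tfrac12\|W^k\xi-\xi\|^2\le\tfrac{k^2}2\|W\xi-\xi\|^2\le\tfrac12k^2\theta^2.$$

For sharpness, take $n=m=1$, $J=(g_1^{N+1})$ and $L\equiv1$. A contraction with $T^{N+1}=0$ has numerical radius at most $\cos\frac{\pi}{N+2}$ [HH]. Therefore $1-c_1\ge1-\cos\frac\pi{N+2}\sim\pi^2/(2N^2)$.

**Part 3.** Necessity is clear. Conversely, by Theorem A, the entries of the Gram kernels of the extensions have norm at most $\|L(e)\|^2$. Take a pointwise weak operator cluster point as $N\to\infty$. Its Kolmogorov factorization $\tilde L$ satisfies (R) on $\mathbb F_n^+$, vanishes on $J$, and has the prescribed Gram kernel on $\Sigma$. Step 3 of Section 2 gives a solution. It is a $J$-solution because $r(T)\tilde L(\tau)=\tilde L(r\tau)=0$ for $r\in J$. ∎

## 5. Proof of Theorem D

Part 1 is Theorem A for one generator, with the other operators taken to be zero.

### Part 2

The case $x_0=0$ is clear, so assume $x_0\ne0$. Let $X:\mathbb C^{d+1}\to H$ have columns $x_0,\dots,x_d$, and put $Q=\operatorname{diag}(1,-I_d)$. Then $R=XQX^*$.

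We use the automorphisms of the ball. If $U^*QU=Q$, then $UQU^*=Q$, so replacing $X$ by $XU$ preserves $R$. It also preserves solvability, as we now check.

Given a commuting solution $T$, put $T_0=I$ and $M_k=\sum_{j=0}^dU_{jk}T_j$. Then
$$M_0M_0^*-\sum_{k\ge1}M_kM_k^*=I-\sum_{j\ge1}T_jT_j^*\ge0.$$
Also $M_0$ is invertible, since $\sum_{j\ge1}|U_{j0}|^2=|U_{00}|^2-1$. Thus $(M_0^{-1}M_k)_{k\ge1}$ is a commuting row contraction whose $k$th entry sends $M_0x_0$ to $M_kx_0$. These vectors are the columns of $XU$.

*Case 1: $Q$ is negative definite on $\ker X$* (including $\ker X=0$). The $Q$-orthogonal complement of $\ker X$ is then a complementary subspace on which $X^*X$ is positive definite. Diagonalize the two Hermitian forms simultaneously on it, and diagonalize $Q$ on $\ker X$. This gives $U$ as above such that $XU$ has orthogonal columns $y_0\ne0,y_1,\dots,y_d$.

The spectral condition now says that $\|y_k\|\le\|y_0\|$ for all $k$. This is clearly necessary. It is also sufficient: the operators $y_ky_0^*/\|y_0\|^2$, $k\ge1$, then form a row contraction, and all their products vanish.

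*Case 2: $x_0=\sum_{i\ge1} c_ix_i$ with $\sum|c_i|^2\le1$.* This is the only other possibility. By Cauchy–Schwarz, $R\le0$, so the spectral condition says that $R=0$. If $R=0$, then $x_i=\lambda_ix_0$ with $\sum|\lambda_i|^2=1$, and $T_i=\lambda_iI$ is a solution.

Conversely, let $T$ be a commuting solution. After a unitary change of variables, $x_0=cx_1$ with $0<c\le1$. Since $\|x_1\|\le\|x_0\|$, we get $T_1x_0=x_0$. By commutativity $T_1x_j=x_j$, and so $T_1^*x_j=x_j$, because $T_1$ is a contraction. For $j\ge2$ the row inequality forces $T_j^*x_j=0$. Hence $\|x_j\|^2=\langle x_0,T_j^*x_j\rangle=0$, and $R=0$. ∎

**Example.** Let $x_1=x_0$, and let $x_0,x_2$ be orthonormal. Then (R) holds, but $R=-x_2x_2^*$, so there is no commuting solution. This disproves [P, Theorems 3.1 and 3.2].

### Part 3

After relabelling, $\Pi$ contains either $\{0,\varepsilon_2,\varepsilon_1+\varepsilon_2\}$ or $\{0,2\varepsilon_1,\varepsilon_2\}$. For small $a>0$, let $\Lambda(a)$ be the least constant such that the corresponding inequality
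$$\text{(I)}\quad\|T_2(I+aT_1)x\|^2\le\Lambda\|x\|^2,\qquad\qquad\text{(II)}\quad\|T_2x\|^2\le\Lambda\|(I-aT_1^2)x\|^2$$
holds for all commuting row contractions $T$ and all vectors $x$. If $\mathcal C_\Pi$ were semialgebraic, $\Lambda$ would be a semialgebraic function, by the Tarski–Seidenberg theorem. We show that it is not.

**Lemma 2.** *Let $f$ be holomorphic near the closed unit disc. The supremum of $\|T_2f(T_1)\|$ over commuting row contractions is the norm of multiplication by $f$ from $H^2$ to the Bergman space, normed by $\|\sum y_kz^k\|^2=\sum|y_k|^2/(k+1)$.*

*Proof.* Drury's theorem [D] says that the supremum of $\|q(T_1,T_2)\|$, for a polynomial $q$, is its multiplier norm for the kernel $(1-z_1\bar w_1-z_2\bar w_2)^{-1}$. By absolute convergence of the Taylor series, this also applies to $z_2f(z_1)$.

With $s=(1-z_1\bar w_1)^{-1}$, the kernel equals $\sum_{j\ge0}(z_2\bar w_2)^js^{j+1}$. So the multiplier is the direct sum of the maps $M_f:\mathcal H(s^{j+1})\to\mathcal H(s^{j+2})$ between reproducing kernel spaces. The $j$th map has squared norm at most $\lambda$ exactly when
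$$s^j\big(\lambda s^2-f(z_1)\overline{f(w_1)}\,s\big)$$
is a positive kernel. By the Schur product theorem, $j=0$ gives the largest norm. ∎

Put $t=a^2$, let $S$ be the unilateral shift, and write $(x)_j=x(x+1)\cdots(x+j-1)$.

**Step 1: an equation in case (I).** By Lemma 2, $\Lambda=\|B_a\|$, where
$$B_a=\Delta^{1/2}(I+aS)(I+aS^*)\Delta^{1/2},\qquad\Delta=\operatorname{diag}\big(\tfrac1{k+1}\big)_{k\ge0}.$$
The number $1/\mu$ is an eigenvalue of $B_a$ if some nonzero $y\in\ell^2$ satisfies $y=\mu\Delta(I+aS)(I+aS^*)y$. With $b=a\mu$ and $c=1-(1+t)\mu$, this reads
$$(k+c)y_k=b(y_{k-1}+y_{k+1})\quad(k\ge0),\qquad y_{-1}+ay_0=0.$$
For $\mu$ near $1$, the Bessel functions
$$y_k=J_{k+c}(2b)=\sum_{j\ge0}\frac{(-1)^j\,b^{2j+k+c}}{j!\,\Gamma(j+k+c+1)}$$
give a nonzero square-summable solution of the recurrence. The boundary condition becomes
$$\sum_{j\ge0}\frac{(-b^2)^j(j+c+ab)}{j!\,(c+1)_j}=0.$$
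Since $c+ab=1-\mu$, putting $\mu=1+w$ turns this into
$$w=\sum_{j\ge1}\frac{(-t)^j(1+w)^{2j}(j-w)}{j!\,(1-t-w-tw)_j}.\tag{6}$$

**Step 2: an equation in case (II).** Multiplication by $(1-az^2)^{-1}$ preserves even and odd functions. The even part has the larger norm, since $\frac1{2k+1}\ge\frac1{2k+2}$. Thus $\Lambda=\|B_a\|$, where now
$$B_a=\Delta^{1/2}\big[(I-aS^*)(I-aS)\big]^{-1}\Delta^{1/2},\qquad\Delta=\operatorname{diag}\big(\tfrac1{2k+1}\big)_{k\ge0}.$$
Write $\mu=2\nu(1-t)$ with $0<\nu<1$. Then $1/\mu$ is an eigenvalue of $B_a$ if some nonzero $y\in\ell^2$ satisfies
$$(1+t)y_k-a(y_{k-1}+y_{k+1})=\frac{\nu(1-t)}{k+\frac12}\,y_k\quad(k\ge0),\qquad y_{-1}=0.$$

Let
$$\phi(s)=\Big(\frac{1-ts}{1-s}\Big)^\nu,\qquad Z(x)=x\int_0^1s^{x-1}\phi(s)\,ds.$$
We have $(1-s)(1-ts)\phi'=\nu(1-t)\phi$. Multiplying by $s^{x-1}$ and integrating by parts gives, for $x>1$,
$$(1+t)Z(x)-Z(x-1)-tZ(x+1)=\nu(1-t)Z(x)/x.\tag{7}$$
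Expanding $(1-ts)^\nu$ gives
$$Z(x)=\Gamma(1-\nu)\Gamma(x+1)\sum_{j\ge0}\frac{(-\nu)_j(x)_j}{j!\,\Gamma(x+1-\nu+j)}\,t^j.$$
This continues $Z$ analytically to $\operatorname{Re}x>-1$, so (7) holds for all $x>0$.

For $x\ge\frac12$, the integral shows that $0<Z(x)=O(x)$. Hence $y_k=a^kZ(k+\frac12)$ is a nonzero square-summable solution of the recurrence. With $\nu=\frac12-w$, the boundary condition $Z(-\frac12)=0$ becomes
$$w=-\sum_{j\ge1}\frac{(w-\frac12)_j\,(-\frac12)_j}{j!\,(w+1)_{j-1}}\,t^j.\tag{8}$$

**Step 3: identifying $\Lambda$.** The right sides of (6) and (8) are analytic near $(t,w)=(0,0)$, are divisible by $t$, and have rational Taylor coefficients. By the implicit function theorem, each equation has an analytic solution $w(t)=\sum_{k\ge1}w_kt^k$, and $w_k\in\mathbb Q$.

The corresponding eigenvalue $1/\mu$ tends to $1$ as $a\to0$. In both cases $B_a$ is positive and compact and tends in norm to $\Delta$, whose second eigenvalue is at most $\frac12$. By the min–max principle, $1/\mu$ is the largest eigenvalue for small $a$. Therefore
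$$1/\Lambda=1+w(t)\ \text{ in case (I)},\qquad1/\Lambda=(1-t)(1-2w(t))\ \text{ in case (II)}.$$

Suppose $\Lambda$ is semialgebraic. Then $w(t)$ satisfies a nonzero polynomial equation over $\mathbb R[t]$. The coefficients of that polynomial solve a homogeneous linear system over $\mathbb Q$, so they can be chosen rational.

Eisenstein's theorem [PS, Part VIII] says that only finitely many primes divide the denominators of the coefficients of an algebraic series in $\mathbb Q[[t]]$. We finish by showing that every odd prime divides the denominator of some $w_k$.

**Step 4: denominators.** Fix an odd prime $p$, and let $\mathcal O$ be the ring of rationals with denominator prime to $p$. Split the right side of (6) or (8) as $\Psi+\Theta$, where $\Psi\in t\,\mathcal O[[t,w]]$.

The coefficient of $t^k$ in $\Psi(t,w(t))$ is a polynomial over $\mathcal O$ in $w_1,\dots,w_{k-1}$. So, by induction, if the first coefficient of $\Theta(t,w(t))$ outside $\mathcal O$ is that of $t^k$, then $w_k\notin\mathcal O$.

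In (6), let $\Psi$ consist of the terms with $j<p$. Then
$$\Theta(t,w(t))=-\frac{p}{(p!)^2}\,t^p+O(t^{p+1}).$$
Hence $w_p\notin\mathcal O$.

In (8), note that $(-\frac12)_j/j!=(-1)^j\binom{1/2}{j}\in\mathbb Z[\frac12]$. We may therefore let $\Psi$ consist of the terms with $j\le p$. For $j=p+1$ and $j=p+2$, the $j$th term has the form
$$t^j\,u_j(w)\,\frac{w+p/2}{w+p},\qquad u_j\in\mathcal O[[w]].$$
Moreover,
$$u_{p+1}(0)=-\frac{2\,\big((-\frac12)_{p+1}\big)^2}{(p+1)!\,p!}$$
is a unit of $\mathcal O$, because its numerator and denominator each contain $p$ exactly twice. Since $w_1=-\frac14$,
$$\frac{w(t)+p/2}{w(t)+p}=\frac12-\frac t{8p}+O(t^2).$$
So the coefficients of $\Theta(t,w(t))$ lie in $\mathcal O$ through degree $p+1$, while the coefficient of $t^{p+2}$ lies in $-u_{p+1}(0)/(8p)+\mathcal O$. Hence $w_{p+2}\notin\mathcal O$.

In both cases this contradicts Eisenstein's theorem. Therefore $\mathcal C_\Pi$ is not semialgebraic. ∎
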